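\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Lef}{\mathbf{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\mot}{\mathfrak{h}}
\newcommand{\proof}{\noindent\textbf{Proof.~}}
\newcommand{\halmos}{\hfill$\Box$\medskip}

\title{Failure of the DK inequality in every birational class\\ of dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bondal, Orlov and Kawamata conjectured that an inequality between the canonical divisors of two birational smooth projective varieties gives an embedding of their derived categories. N.~Zhang and S.~Zhang recently found counterexamples. We show that the conjecture fails in every birational class of dimension at least four. In our examples the expected embedding of rational Chow motives does exist. The obstruction is the rank of the Euler form modulo a prime, and the prime may be prescribed. We also obtain a rational fourfold with a full exceptional collection of length $45$ which is smaller, in the $K$-order, than a fourfold whose exceptional collections all have length at most $36$.
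\end{abstract}

\section*{Introduction}

We work over $\C$, and all functors are $\C$-linear and exact. Let $X$ and $Y$ be smooth projective varieties, related by a birational map with a smooth resolution
$$\xymatrix@R=14pt{ & \Sigma \ar[dl]_f \ar[dr]^g & \\ X \ar@{-->}[rr] && Y. }$$
One writes $X\leqslant_K Y$ if the ramification divisors satisfy $K_{\Sigma/Y}\leqslant K_{\Sigma/X}$. Equivalently, $g^*K_Y-f^*K_X$ is effective, when both canonical divisors are defined by the same rational form. This does not depend on $\Sigma$. One writes $X<_KY$ if the difference is moreover non-zero, and one speaks of $K$-equivalence if it is zero (see \cite{wang}). Blow-downs and flips decrease a variety for this order.

They also tend to decrease its bounded derived category of coherent sheaves. This was proved by Orlov for smooth blow-downs (\cite{orlov}), and by Bondal and Orlov for standard flips (\cite{BO95}). These results led to the conjecture that
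\begin{equation}\label{DK}
X\leqslant_K Y\quad\Longrightarrow\quad
\mbox{there is a fully faithful functor }\Db(X)\rightarrow\Db(Y).
\end{equation}
This is the statement on generalized flips in \cite[Conjecture 4.4]{BO02}, and the inequality part of Kawamata's DK hypothesis (\cite{kawamata}). It holds for surfaces, where a $K$-inequality comes from a sequence of blow-ups of points.

The implication (\ref{DK}) has just been disproved by N.~Zhang and S.~Zhang (\cite{ZZ}), who construct counterexamples in each dimension $n\geqslant3$ by an argument with exceptional objects. Now (\ref{DK}) compares the models of a fixed function field. One may therefore ask for which function fields it remains true, for instance whether it holds for rational varieties, or for the models of a Calabi--Yau manifold. Our main result answers this question in dimension at least four: there is no such function field.

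For a prime $p$, we let $r_p(X)$ be the rank modulo $p$ of the Euler form on the Grothendieck group of $X$.

\begin{theorem}\label{main}
Let $V$ be a smooth projective variety of dimension $n\geqslant4$, let $p$ be a prime, and let $c\geqslant0$. There exist smooth projective varieties $X$ and $Y$, with birational morphisms to $V$, such that the following hold.\\
\emph{(i)} The induced birational map satisfies $X<_KY$.\\
\emph{(ii)} One has $r_p(X)>r_p(Y)+c$. Consequently, for every $m\geqslant0$, there is no fully faithful functor $\Db(X\times\P^m)\rightarrow\Db(Y\times\P^m)$.\\
\emph{(iii)} The Chow motive of $X$ with rational coefficients is a direct summand of that of $Y$.
\end{theorem}

Since $V$ is arbitrary, counterexamples exist above any given model. By \emph{(iii)}, they cannot be detected by Hodge numbers or by rational Hodge structures. By \emph{(ii)}, they are already detected by the numerical Grothendieck groups. The obstruction needs no information on $\Db(V)$, and so it applies to varieties with many exceptional objects.

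\begin{theorem}\label{rational}
There exist smooth projective rational fourfolds $X<_KY$ such that $X$ has a full exceptional collection of length $45$, while every exceptional collection on $Y$ has length at most $36$.
\end{theorem}

The idea is the following. We construct a model $M$ of $V$, with bounded Picard number, which contains a large number $k$ of disjoint rational curves with normal bundle $\O(-1)^{\oplus(n-1)}$. The variety $X$ is obtained by replacing each of them with a $\P^{n-2}$, by the inverse of a standard flip. The variety $Y$ is the blow-up of $M$ along a smooth surface $B$ containing all these curves. The two operations have the same discrepancy $n-3$, and the inclusion of the centres gives $X<_KY$. Each curve contributes $n-3$ to $r_p(X)$. On the other hand, we can make its self-intersection in $B$ divisible by $p$, and then $r_p(B)$ is bounded independently of $k$.

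Two limits of the result should be stated. We do not decide whether (\ref{DK}) fails in every birational class of threefolds. Also, the map $Y\dashrightarrow X$ contracts a divisor, so our examples say nothing against the conjectures for $K$-equivalences or for flips in the sense of the minimal model program.

Section \ref{euler} is devoted to the invariant $r_p$. The use of the integral Euler form as an obstruction is a familiar idea; see in particular \cite{vial} for its relation with the N\'eron--Severi lattice of a surface. The varieties $M$, $X$ and $B$ are constructed in section \ref{construction}, and the theorems are proved in section \ref{proofs}.

\section{The Euler form modulo a prime}\label{euler}

\subsection{Definition and basic properties}

Let $T$ be smooth and projective, not necessarily connected. Its Grothendieck group $K(T)$ carries the Euler form
$$\chi(a,b)=\sum\nolimits_i(-1)^i\dim\mathrm{Ext}^i(a,b).$$

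\begin{defi}
For a prime $p$, we let
$$R_p(T)=\{b\in K(T)\ :\ \chi(a,b)\equiv0 \bmod p\ \mbox{ for all }a\in K(T)\},$$
and $r_p(T)=\dim_{\F_p}K(T)/R_p(T)$.
\end{defi}

By the Riemann--Roch theorem, $\chi$ factors through the image of the Chern character in $\H^*(T,\Q)$, which is a finitely generated group. Hence $r_p(T)$ is finite. It is the largest rank modulo $p$ of a matrix $(\chi(a_i,b_j))$ with $a_i,b_j\in K(T)$.

\begin{lem}\label{monotone}
If there is a fully faithful functor $\Db(T)\rightarrow\Db(T')$, then $r_p(T)\leqslant r_p(T')$. Every exceptional collection on $T$ has length at most $r_p(T)$.
\end{lem}

\proof
A fully faithful functor induces a homomorphism of Grothendieck groups which preserves $\chi$. The Gram matrix of an exceptional collection is triangular, with diagonal entries $1$.
\halmos

\begin{prop}\label{additive}
Let $T'$ be the blow-up of $T$ along a smooth centre $S$ of pure codimension $e$. Then
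$$r_p(T')=r_p(T)+(e-1)\,r_p(S).$$
Similarly, $r_p(T\times\P^m)=(m+1)\,r_p(T)$. In particular $r_p(\P^m)=m+1$.
\end{prop}

\proof
By \cite{orlov}, $\Db(T')$ has a semiorthogonal decomposition into one copy of $\Db(T)$ and $e-1$ copies of $\Db(S)$. Write $\Phi_i:\Db(T_i)\rightarrow\Db(T')$ for the corresponding fully faithful functors. They are Fourier--Mukai functors between smooth projective varieties, so they have left adjoints $\Phi_i^*$.

The groups $\Phi_iK(T_i)$ generate $K(T')$. The identity $\chi(a,\Phi_ib)=\chi(\Phi_i^*a,b)$ shows that $\Phi_iR_p(T_i)\subset R_p(T')$. Therefore $r_p(T')\leqslant\sum_i r_p(T_i)$.

Conversely, choose for each $i$ a square matrix of Euler pairings on $T_i$, of size $r_p(T_i)$, which is invertible modulo $p$. The images in $K(T')$ of the classes involved give a matrix which is block triangular by semiorthogonality, with these diagonal blocks. Hence $r_p(T')\geqslant\sum_i r_p(T_i)$.

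The same argument applies to the decomposition of $\Db(T\times\P^m)$ into $m+1$ copies of $\Db(T)$.
\halmos

\subsection{Surfaces with many disjoint rational curves}

\begin{lem}\label{surface}
Let $B$ be a smooth connected projective surface, $\ell_1,\ldots,\ell_k$ disjoint smooth rational curves on $B$, and $\Lambda_1,\ldots,\Lambda_\rho$ divisors on $B$. Assume that\\
(a) the $\ell_i$ and the $\Lambda_j$ generate the group of divisors modulo numerical equivalence,\\
(b) for each $j$, the number $\Lambda_j\cdot\ell_i$ does not depend on $i$,\\
(c) $p$ divides $\ell_i^2$ for every $i$.\\
Then $r_p(B)\leqslant\rho+3$.
\end{lem}

\proof
Let $e_i\in K(B)$ be the class of $\O_{\ell_i}(-1)$. It has rank $0$ and first Chern class $\ell_i$. For a vector bundle $G$ on $B$,
$$\chi(G,e_i)=\chi\big(\P^1,G^\vee|_{\ell_i}(-1)\big)=-c_1(G)\cdot\ell_i.$$
Thus $\chi(a,e_i-e_1)=-c_1(a)\cdot(\ell_i-\ell_1)$ for every $a\in K(B)$. By the three hypotheses, this number is divisible by $p$. So $e_i-e_1\in R_p(B)$.

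Let $b\in K(B)$. By \emph{(a)}, we may subtract from $b$ an integral combination of the $e_i$, of the $[\O_B(\Lambda_j)]$, of $[\O_B]$ and of the class of a point, so as to get a class $b'$ of rank $0$, with $c_1(b')$ numerically trivial and $\chi(\O_B,b')=0$. By Riemann--Roch, $\chi(a,b')=0$ for all $a$. It follows that $K(B)/R_p(B)$ is generated by $e_1$, the $\rho$ classes $[\O_B(\Lambda_j)]$, $[\O_B]$ and the class of a point.
\halmos

\section{Geometric constructions}\label{construction}

In this section, $V$ is a smooth projective variety of dimension $n\geqslant4$, with Picard number $\rho(V)$. We fix a very ample divisor $A$ on $V$, and let $k=A^n$.

\subsection{A model with many negative rational curves}

Fix distinct complex numbers $c_1,\ldots,c_{n-2}$, and take general sections
$$f_0,\ f_1,\ g_1,\ldots,g_{n-2}\in\H^0(V,A).$$
Their common zero scheme $Q$ consists of $k$ reduced points. The variety
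$$M_0=\{(x,[u_0:u_1])\in V\times\P^1\ :\ u_0f_1(x)=u_1f_0(x)\}$$
is the blow-up of $V$ along $S_0=\{f_0=f_1=0\}$. For $1\leqslant j\leqslant n-2$, we let
$$S_j=\{u_1=c_ju_0,\ g_j=0\}\subset M_0.$$
It projects isomorphically onto $\{f_1-c_jf_0=g_j=0\}\subset V$. By Bertini's theorem, $S_0,\ldots,S_{n-2}$ are smooth and connected, of dimension $n-2$. The $S_j$ with $j\geqslant1$ are pairwise disjoint, as they lie over distinct points of $\P^1$.

We define $M$ as the blow-up of $M_0$ along $S_1\cup\cdots\cup S_{n-2}$, and call $D_1,\ldots,D_{n-2}$ the exceptional divisors. We let $H$, $U$ and $D_0$ be the pull-backs to $M$ of $A$, of $\O_{\P^1}(1)$, and of the exceptional divisor of $M_0\rightarrow V$. Finally, for $x\in Q$, we let $\ell_x\subset M$ be the strict transform of $\{x\}\times\P^1$, and we put $L=\bigsqcup_{x\in Q}\ell_x$.

\begin{prop}\label{modelM}
(i) The Picard number of $M$ is $\rho(V)+n-1$.\\
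(ii) The curves $\ell_x$ are numerically equivalent, with $U\cdot\ell_x=1$ and $D_0\cdot\ell_x=-1$. They have normal bundle $\O(-1)^{\oplus(n-1)}$.\\
(iii) There is a birational morphism $M\rightarrow W$, with $W$ normal and projective, whose fibres of positive dimension are exactly the $\ell_x$.
\end{prop}

\proof
We have $\Pic\,M=\Pic\,V\oplus\bigoplus_{j=0}^{n-2}\Z D_j$, which gives \emph{(i)}.

Let $x\in S_0$, and let $C_x$ be the strict transform of $\{x\}\times\P^1$. Line bundles coming from $V$ have degree $0$ on $C_x$. Moreover $U\cdot C_x=1$ and $D_0\cdot C_x=-1$. By restricting the ideal $(u_1-c_ju_0,g_j)$ to $\{x\}\times\P^1$, we find for $j\geqslant1$
\begin{equation}\label{degrees}
D_j\cdot C_x=\begin{cases}1&\mbox{if }g_j(x)=0,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
In particular the $\ell_x$ are numerically equivalent.

Near $x\in Q$, after trivializing $A$, the $f_i$ and $g_j$ are local coordinates. They identify a neighbourhood of $\{x\}\times\P^1$ in $M_0$ with a neighbourhood of the zero section in the total space of $\O(-1)\oplus\O^{\oplus(n-2)}$. The centre $S_j$ becomes the hyperplane $g_j=0$ in the fibre over $q_j=[1:c_j]$. In the chart of the blow-up which contains $\ell_x$, the coordinate $g_j$ is divided by a local equation of $q_j$. Hence the normal bundle of $\ell_x$ is $\O(-1)\oplus\bigoplus_j\O(-q_j)$. This proves \emph{(ii)}.

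The ideal of $S_j$ is generated by a section of $A$ and a section of $\O_{\P^1}(1)$. So $H+U-D_j$ is globally generated for $j\geqslant1$, and so is
$$N=H+\sum_{j=1}^{n-2}(H+U-D_j).$$
An irreducible curve $C$ with $N\cdot C=0$ has degree zero for each summand, and thus lies over a point of $V$. Such a curve is either a fibre of some $D_j\rightarrow S_j$ with $j\geqslant1$, or one of the $C_x$. In the first case $(H+U-D_j)\cdot C=1$, which is excluded. In the second case, (\ref{degrees}) shows that $N\cdot C_x=0$ if and only if $x\in Q$. The Stein factorization of the morphism given by $|N|$ therefore satisfies \emph{(iii)}.
\halmos

\subsection{The inverse flip}

Let $\pi:Z\rightarrow M$ be the blow-up along $L$, with exceptional divisor $E=\bigsqcup_xE_x$. By proposition \ref{modelM},
\begin{equation}\label{normal}
E_x\cong\P^1\times\P^{n-2},\qquad \O_Z(E)|_{E_x}\cong\O(-1,-1),
\end{equation}
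and $\pi|_{E_x}$ is the first projection. We must check that $E$ can be contracted in the other direction within the projective category.

\begin{prop}\label{flip}
There exist a smooth projective variety $X$ and a morphism $\varpi:Z\rightarrow X$, which is the blow-up of $X$ along $k$ disjoint copies of $\P^{n-2}$, with exceptional divisor $E$. The map $X\dashrightarrow V$ is a morphism, and
\begin{equation}\label{formulasX}
\varpi^*K_X=\pi^*K_M+(n-3)E,\qquad r_p(X)=r_p(M)+(n-3)k.
\end{equation}
\end{prop}

\proof
The fibres of positive dimension of $Z\rightarrow W$ are the $E_x$. On $E_x$, the divisor $R=\pi^*D_0-E$ restricts to $\O(0,1)$, and $K_Z$ restricts to $\O(-1,2-n)$ by adjunction. Thus $R$ is nef over $W$, and $R-K_Z$ is ample over $W$. By the relative basepoint-free theorem (\cite[Theorem 3.24]{KM}), $R$ is semiample over $W$. It defines a morphism $\varpi:Z\rightarrow X$ with connected fibres, where $X$ is normal and projective. The curves contracted by $\varpi$ are exactly the $\P^1\times\{z\}\subset E_x$.

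Since $E$ has degree $-1$ on these curves, the Fujiki--Nakano criterion (\cite{FN}) shows that $Z$ is the blow-up of a complex manifold along $k$ copies of $\P^{n-2}$, with the same fibres as $\varpi$. By normality, this manifold is $X$. The morphism $Z\rightarrow V$ is constant on the fibres of $\varpi$, so it factors through $X$.

The first formula follows from $K_Z=\pi^*K_M+(n-2)E=\varpi^*K_X+E$. For the second one, we apply proposition \ref{additive} to both blow-ups:
$$r_p(M)+(n-2)\cdot2k=r_p(Z)=r_p(X)+(n-1)k.$$
\halmos

\subsection{A surface through the curves}

We use the following form of the Noether--Lefschetz theorem (\cite{moishezon}, see also \cite[Section 3.3]{voisin}).

\begin{theo}\label{NL}
Let $T$ be a smooth projective threefold, and $\mathcal L$ a very ample line bundle on $T$ with $h^0(K_T\otimes\mathcal L)>h^0(K_T)$. Then, for a very general $B\in|\mathcal L|$, every divisor on $B$ is numerically equivalent to the restriction of a divisor on $T$.
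\end{theo}

It matters here that the conclusion holds with integer coefficients, so we recall why. By taking residues, the hypothesis says that the vanishing cohomology of $B$ has a non-zero part of type $(2,0)$. The monodromy acts irreducibly on the rational vanishing cohomology, which therefore contains no non-zero Hodge class when $B$ is very general. Thus every divisor class on $B$ comes from $\H^2(T,\Q)$. By the Lefschetz hyperplane theorem, $\H^2(T,\Z)\rightarrow\H^2(B,\Z)$ is injective with torsion-free cokernel. So the class comes from an integral class on $T$, necessarily of type $(1,1)$.

\begin{prop}\label{surfaceB}
For every prime $p$, there exists a smooth connected surface $B\subset M$ containing $L$, in which every $\ell_x$ has negative self-intersection, and such that
$$r_p(B)\leqslant\rho(V)+n+2.$$
\end{prop}

\proof
We construct $B$ inside $Z$, and then show that $\pi$ embeds it in $M$.

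Choose a very ample divisor $A_0$ on $M$ such that $\pi^*A_0-E$ is very ample. The number $a=A_0\cdot\ell_x$ does not depend on $x$. Let $T\subset Z$ be the intersection of $n-3$ general members of $|\pi^*A_0-E|$. It is a smooth threefold, and $\Pic\,Z\rightarrow\Pic\,T$ is an isomorphism by the Lefschetz theorem. By Bertini's theorem, each $T\cap E_x$ is a smooth irreducible surface. In each fibre $\P^{n-2}$ of $E_x\rightarrow\ell_x$, it is cut out by $n-3$ linear equations. Being irreducible and dominating $\ell_x$, it contains no plane of such a fibre. So the scheme-theoretic fibres of $T\cap E_x\rightarrow\ell_x$ are lines.

For integers $s\geqslant1$ and $t\geqslant0$, the line bundle
$$\mathcal L=\O_T\big(\pi^*(sA_0+tU)-E\big)$$
is very ample, as it is the product of a very ample bundle and a globally generated one. Since $\pi^*A_0$ is big on $T$, we can fix $s$ such that $h^0(K_T\otimes\mathcal L)>h^0(K_T)$ for $t=0$, and hence for all $t\geqslant0$. We then fix $t$ such that $p$ divides
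$$\nu=n-1+(n-3)a+sa+t.$$
Let $B\in|\mathcal L|$ be very general. It is smooth and connected, and each $B\cap E_x$ is a smooth irreducible curve. This curve has degree $1$ on the lines of $T\cap E_x$, so it is a section of $E_x\rightarrow\ell_x$. Every non-empty scheme-theoretic fibre of the proper morphism $\pi|_B$ is therefore a reduced point. Hence $\pi|_B$ is a closed immersion. Its image contains $L$. We identify $B$ with this image, so that $E_x|_B=\ell_x$.

We now compute $\ell_x^2$ in $B$. Let $\alpha$ and $\beta$ be the hyperplane classes of the two factors of $E_x=\P^1\times\P^{n-2}$. By (\ref{normal}),
$$\ell_x^2=E\cdot(B\cap E_x)
=-(\alpha+\beta)\,\big((a+1)\alpha+\beta\big)^{n-3}\big((sa+t+1)\alpha+\beta\big)=-\nu.$$

By theorem \ref{NL}, the divisors on $B$ are generated modulo numerical equivalence by $\Pic\,Z$, that is, by the $\ell_x$ and by the restrictions of divisors on $M$. Let $\Lambda_1,\ldots,\Lambda_{\rho(M)}$ be the restrictions of a basis of $\Pic\,M$ modulo numerical equivalence. Since the $\ell_x$ are numerically equivalent in $M$, all the hypotheses of lemma \ref{surface} hold. We conclude that
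$$r_p(B)\leqslant\rho(M)+3=\rho(V)+n+2.$$
\halmos

\section{Comparison of the two models}\label{proofs}

We keep the notation of section \ref{construction}. Let $\sigma:Y\rightarrow M$ be the blow-up along the surface $B$ of proposition \ref{surfaceB}, with exceptional divisor $F$. Let $\Sigma$ be a smooth projective variety which dominates both $Z$ and $Y$ birationally over $M$.
$$\xymatrix@R=16pt{
&& \Sigma \ar[dl]_{h} \ar[dr]^{g} & \\
& Z \ar[dl]_{\varpi} \ar[dr]^{\pi} && Y \ar[dl]_{\sigma} \\
X && M &
}$$

\subsection{Proof of theorem \ref{main}}

Replacing $A$ by a multiple, we may assume that
\begin{equation}\label{klarge}
k=A^n>\rho(V)+n+2+c.
\end{equation}

\noindent\emph{Canonical divisors.}
The surface $B$ has codimension $n-2$, so $K_Y=\sigma^*K_M+(n-3)F$. Together with (\ref{formulasX}), this gives
$$g^*K_Y-h^*\varpi^*K_X=(n-3)(g^*F-h^*E).$$
Since $L\subset B$, the ideal sheaves satisfy $\mathcal I_B\subset\mathcal I_L$. On $\Sigma$ this reads
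$$\O_\Sigma(-g^*F)=\mathcal I_B\cdot\O_\Sigma\ \subset\ \mathcal I_L\cdot\O_\Sigma=\O_\Sigma(-h^*E).$$
Hence $g^*F-h^*E$ is effective. It contains the strict transform of $F$, so it is not zero. This proves \emph{(i)}.

\medskip\noindent\emph{Euler forms.}
By proposition \ref{additive}, $r_p(Y)=r_p(M)+(n-3)\,r_p(B)$. Using (\ref{formulasX}), proposition \ref{surfaceB} and (\ref{klarge}), we get
$$r_p(X)-r_p(Y)=(n-3)\big(k-r_p(B)\big)>c.$$
Taking the product with $\P^m$ multiplies both ranks by $m+1$. Lemma \ref{monotone} now gives \emph{(ii)}.

\medskip\noindent\emph{Motives.}
We write $\mot$ for the Chow motive with rational coefficients, and $\Lef$ for the Lefschetz motive. Manin's blow-up formula (\cite{manin}), applied to $\varpi$ and to $\pi$, yields
$$\mot(X)\oplus\bigoplus_{j=1}^{n-1}(\Lef^j)^{\oplus k}\ \cong\ \mot(Z)\ \cong\
\mot(M)\oplus\bigoplus_{j=1}^{n-2}(\Lef^j\oplus\Lef^{j+1})^{\oplus k}.$$
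An object whose endomorphism ring is a field can be cancelled from direct sums. Since $\mathrm{End}(\Lef^j)=\Q$, we obtain
$$\mot(X)\cong\mot(M)\oplus\bigoplus_{j=1}^{n-3}\Lef^{\oplus k}\otimes\Lef^j.$$
On the other hand,
$$\mot(Y)\cong\mot(M)\oplus\bigoplus_{j=1}^{n-3}\mot(B)\otimes\Lef^j.$$
The curves $\ell_x\subset B$ are disjoint, with self-intersection $-\nu\neq0$. So the correspondences $-\frac1\nu\,\ell_x\times\ell_x$ are orthogonal projectors on $\mot(B)$, each with image $\Lef$. Thus $\Lef^{\oplus k}$ is a direct summand of $\mot(B)$, and \emph{(iii)} follows.
\halmos

\subsection{Proof of theorem \ref{rational}}

We apply the construction to $V=\P^4$ and $A=\O(2)$, with any prime $p$. Then $k=16$, and $S_0$, $S_1$, $S_2$ are del Pezzo surfaces of degree $4$. Each of them is a blow-up of $\P^2$ at five points, and has a full exceptional collection of length $8$. By \cite{orlov}, $M$ has a full exceptional collection of length $5+3\cdot8=29$, and $r_p(M)=29$ by proposition \ref{additive}.

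The map $X\dashrightarrow M$ is a standard flip of $16$ disjoint planes with normal bundle $\O(-1)^{\oplus2}$. For such a flip, $\Db(X)$ has a semiorthogonal decomposition into $\Db(M)$ and one exceptional object for each plane (\cite{BO95}, \cite[Theorem A]{BFR}). So $X$ has a full exceptional collection of length $29+16=45$.

As above, $X<_KY$. Proposition \ref{surfaceB} gives $r_p(B)\leqslant7$, so that
$$r_p(Y)=r_p(M)+r_p(B)\leqslant36.$$
By lemma \ref{monotone}, no exceptional collection on $Y$ has more than $36$ objects.
\halmos

\begin{thebibliography}{99}

\bibitem{BFR} P.~Belmans, L.~Fu, T.~Raedschelders, \emph{Derived categories of flips and cubic hypersurfaces}, Proc. London Math. Soc. 125 (2022), 1452--1482.

\bibitem{BO95} A.~Bondal, D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{BO02} A.~Bondal, D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), vol.~II, 47--56; arXiv:math/0206295.

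\bibitem{FN} A.~Fujiki, S.~Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. RIMS 7 (1971/72), 637--644.

\bibitem{kawamata} Y.~Kawamata, \emph{Birational geometry and derived categories}, arXiv:1710.07370.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{manin} Yu.~I.~Manin, \emph{Correspondences, motifs and monoidal transformations}, Math. USSR Sbornik 6 (1968), 439--470.

\bibitem{moishezon} B.~G.~Moishezon, \emph{Algebraic homology classes on algebraic varieties}, Math. USSR Izvestija 1 (1967), 209--251.

\bibitem{orlov} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993), 133--141.

\bibitem{vial} C.~Vial, \emph{Exceptional collections, and the N\'eron--Severi lattice for surfaces}, Adv. Math. 305 (2017), 895--934.

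\bibitem{voisin} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem{wang} C.-L.~Wang, \emph{$K$-equivalence in birational geometry}, arXiv:math/0204160.

\bibitem{ZZ} N.~Zhang, S.~Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.

\end{thebibliography}

\end{document}
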